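\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\title{Equivariant Lagrangian branes and the Hochschild complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lekili and Pascaleff showed that a Lie subalgebra $\g\subset SH^1(M)$ acts on
the wrapped Floer cohomology of any two $\g$-equivariant Lagrangian branes in a
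Liouville manifold $M$. We give a short proof, in which the equivariance
condition and the theorem are both read off from one identity between
Hochschild cochains. We also obtain their realization of the irreducible
representations of $\fsl_2$ on the cylinder from Stokes' theorem and the Leibniz
rule, and correct its normalization for odd highest weights.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the symmetries of Lagrangian Floer cohomology that are
mirror to algebraic vector fields. If a Lie algebra $\g$ acts on a variety, it
also acts on the morphisms between two equivariant vector bundles. On a flag
variety this gives the Borel--Weil construction. On the mirror Liouville
manifold $M$, the role of vector fields is played by the degree one symplectic
cohomology $SH^1(M)$.

Seidel and Solomon \cite{SS} explained how a single cocycle $a$ of degree one
acts. The closed-open map gives a cocycle $\Phi^0_1(a)$ on each Lagrangian $L$
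and an operator $\Phi^1_1(a)$ on the Floer complex of each pair $(K,L)$. If the
former has primitives $c_K(a)$ and $c_L(a)$, then
\begin{equation}\label{rho}
\rho(a)x=\Phi^1_1(a)x-\mu^2(c_L(a),x)+\mu^2(x,c_K(a))
\end{equation}
is a chain map. Lekili and Pascaleff \cite{LP} extended this to a Lie
subalgebra $\g\subset SH^1(M)$. They call $(L,c_L)$ equivariant when certain
cocycles $F_L(a,b)\in CW^0(L,L)$ are exact. Their main theorem
\cite[Theorem 3.11]{LP} says that, for equivariant $K$ and $L$,
\[ \rho\colon\g\to\operatorname{End}_\K(HW^*(K,L)) \]
is a homomorphism of Lie algebras. Their proof expands
$\rho([a,b])-[\rho(a),\rho(b)]$ into twenty-one terms and rewrites these by a
succession of homotopy relations, which bring in $\mu^3$ and the next component
$\Phi^2_1$ of the closed-open map. A second calculation shows that $F_L(a,b)$
is closed.

We reprove this theorem and its principal application.
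\begin{enumerate}
\item In Section \ref{sec:co} we prove the theorem in its original generality
(Theorem \ref{main}). The primitives form a Hochschild cochain $c_a$ of length
zero, and we subtract its coboundary \emph{before} taking commutators. The
cocycle $D_a=\Phi(a)-\delta c_a$ has no constant term, and its linear term is
$\rho(a)$. Two lines of algebra give
\[ [D_a,D_b]-D_{[a,b]}=\delta T, \]
where $T$ has constant term $F(a,b)$. In length zero this identity says that
$F(a,b)$ is closed, and in length one it is the theorem.

\item In Section \ref{sec:cyl} we take a fibre $L\subset T^*S^1$ and its
$n$-fold Dehn twist $L(n)$. We show that the intersection generators of
$HW^0(L,L(n))$ span the irreducible $\fsl_2$-module of dimension $n+1$
(Theorem \ref{sl2}). One application of Stokes' theorem replaces the moving
boundary conditions and the neck-stretching of \cite[Section 6]{LP}. For even
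$n$ all primitives are zero, as in \cite[Theorem 6.16]{LP}. For odd $n$ that
statement needs a scalar correction (Remark \ref{parity}), and we prove the
corrected form.
\end{enumerate}

Several ingredients come from earlier work. Proposition \ref{two} is one of the
relations of an open-closed homotopy algebra \cite{KS}, and its proof is the
boundary analysis familiar from \cite{Kon}. Its components of length at most
one are Propositions 3.7 and 3.9 of \cite{LP}, the first of which is credited
there to Sheridan. The whole $L_\infty$ closed-open map has since been
constructed in \cite{PS} and \cite{BES}. We derive the one relation that we need
from the gluing property of the moduli spaces. Abouzaid and Smith
\cite[Section 2.2]{ASm} absorb scalar primitives into a single Hochschild
cocycle, and our calculation is an instance of the usual rule for changing an
$L_\infty$ morphism by a homotopy. The Hochschild viewpoint also appears in
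\cite[Remark 6.3]{LP}, in a case where no primitives are needed. What we add is
the observation that this rule produces exactly the cocycle $F$, so that the
calculations of \cite{LP} can be dispensed with.

\section{Geometric and algebraic preliminaries}

Let $M$ be a Liouville manifold with a trivialization of the square of its
canonical bundle. A brane is an exact, graded, spin Lagrangian that is conical
at infinity. Coefficients lie in a commutative ring $\K$. We write
$(SC^*(M),d)$ for the symplectic cochain complex and $(CW^*(K,L),\mu^1)$ for the
wrapped Floer complex. As in \cite{SS,LP}, $\mu^1$ and the product $\mu^2$ obey
the sign conventions of a differential graded algebra.

\subsection{Open and closed operations}

Let $\cR_{j,k}$ be the space of configurations of $j$ labelled points in the
upper half-plane and $k$ ordered points on $\R$, modulo the maps
$\zeta\mapsto s\zeta+t$ with $s>0$ and $t\in\R$. These points are the inputs,
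and $\infty$ is the output. Each interior point carries the vertical tangent
direction, which points towards the output. Counting rigid solutions of Floer's
equation over $\cR_{j,k}$ defines an operation $\Phi^k_j$ with $j$ inputs in
$SC^*(M)$ and $k$ composable inputs in wrapped Floer complexes. For $j=0$ these
are the $A_\infty$ operations.

In the same way, consider pairs of distinct points in $\C$, with vertical
tangent directions, modulo $\zeta\mapsto s\zeta+t$ with $s>0$ and $t\in\C$. This
family is a circle. It defines the chain-level bracket $\{\ ,\ \}$ on $SC^*(M)$,
which has degree $-1$ and induces the Lie bracket $[\ ,\ ]$ on $SH^*(M)$.

The space $\cR_{j,k}$ is compactified by letting clusters of points shrink to a
point of the half-plane or of $\R$. Its codimension one faces are those with a
single cluster \cite[Section 5]{Kon}. We fix consistent generic perturbation
data. The construction of the operations then comes with the following
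\emph{gluing property}. The ends of a one-dimensional space of solutions over
$\cR_{j,k}$ correspond to pairs of rigid solutions over a codimension one face,
and to rigid solutions with a Floer trajectory broken off at one puncture. Hence
the sum of the corresponding composite operations vanishes, with signs given by
the boundary orientation and the Koszul rule. See \cite[Sections 2, 3 and 8]{SS}
and \cite[Sections 4 and 5]{Sei14}, and \cite{AS,RS,BES} for the wrapped
setting. As in \cite{LP}, we take these analytic foundations as given.

\subsection{Hochschild cochains}

Let $\cA$ be the $A_\infty$ category formed by two branes $K$ and $L$. We treat
them as different objects even if they coincide as submanifolds. Write
$\|x\|=|x|-1$ for the degree in $\cA[1]$, and let
\[ \cC^p=\prod_{k\geq0}\operatorname{Hom}^p(\cA[1]^{\otimes k},\cA[1]), \]
where tensor products are taken over composable strings. A cochain $X\in\cC^p$
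has degree $\|X\|=p$ and a component $X^k$ of each length $k$. Its
\emph{constant term} $X^0$ consists of elements $X^0_K\in CW^{p+1}(K,K)$ and
$X^0_L\in CW^{p+1}(L,L)$. Put
\[ (X\circ Y)(x_k,\dots,x_1)=\sum_{0\leq i\leq l\leq k}
(-1)^{\|Y\|(\|x_k\|+\dots+\|x_{l+1}\|)}
X(x_k,\dots,x_{l+1},Y(x_l,\dots,x_{i+1}),x_i,\dots,x_1). \]
The graded commutator $[X,Y]$ of this operation is Gerstenhaber's Lie bracket
\cite{Ger}. The $A_\infty$ structure is an element $m\in\cC^1$ with
$m\circ m=0$, whose first components are
\[ m^0=0,\qquad m^1=\mu^1,\qquad m^2(x,y)=(-1)^{|x|}\mu^2(x,y). \]
Thus $\delta=[m,\cdot\,]$ squares to zero and is a derivation of the bracket.

\begin{lemma}\label{low}
Let $X,Y\in\cC^0$ and $T\in\cC^{-1}$.
\begin{enumerate}
\item[(a)] We have $(\delta T)^0=\mu^1T^0$ and, for $x\in CW^*(K,L)$,
\[ (\delta T)^1x=\mu^2(T^0_L,x)-\mu^2(x,T^0_K)+\mu^1T^1x+T^1\mu^1x. \]
\item[(b)] If $T$ has only a constant term, then $[X,T]^0=X^1T^0$.
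\item[(c)] If $X^0=Y^0=0$, then $[X,Y]^0=0$ and $[X,Y]^1=X^1Y^1-Y^1X^1$.
\item[(d)] If $X^0=0$ and $\delta X=0$, then $X^1$ is a chain map, and on
cohomology it is a derivation of $\mu^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a)--(c) are the definition of $\circ$ for $k=0,1$. The minus sign in (a)
comes from $(-1)^{\|x\|}m^2(x,T^0_K)=-\mu^2(x,T^0_K)$. Part (d) is the equation
$m\circ X=X\circ m$ for $k=1,2$.
\end{proof}

\section{Closed-open maps and commutators}\label{sec:co}

Collect the operations with one or two interior inputs into Hochschild cochains
\[ \Phi(a)=(\Phi^k_1(a))_{k\geq0}\in\cC^{|a|-1},\qquad
\Phi_2(a,b)=(\Phi^k_2(a,b))_{k\geq0}\in\cC^{|a|+|b|-3}. \]
The map $\Phi$ is the closed-open chain map \cite{Sei02,RS}, so
$\delta\Phi(a)=\Phi(da)$. We need one further relation.

\begin{proposition}\label{two}
If $a\in SC^1(M)$ and $b\in SC^*(M)$ are cocycles, then
\[ [\Phi(a),\Phi(b)]=\Phi(\{a,b\})+\delta\Phi_2(a,b). \]
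\end{proposition}

\begin{proof}
We apply the gluing property to $\cR_{2,k}$, beginning with orientations. A
configuration has one complex coordinate for each interior input and one real
coordinate for each boundary input, and we divide out the parameters $t$ and
$s$. Assign the orientation line of each coordinate to its input, that of $t$ to
the output, and that of $s$ to the operation itself. In this way every
operation, including the bracket, becomes a map of degree one between tensor
products of $SC^*(M)[2]$ and $\cA[1]$.

Near a face, a configuration is obtained from an outer configuration by
replacing one point $t$ with a cluster $t+s\cdot(\text{inner configuration})$.
So the translation parameter of the inner operation is the coordinate of the
input that it feeds, and its dilation parameter is the inward normal
coordinate. This description is the same on all faces. They therefore contribute
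with a common sign, provided that composites are formed by the Koszul rule for
maps of degree one. Breaking of a Floer trajectory is the case in which one of
the two configurations is a single point.

Now sort the terms according to the contents of the cluster.
\begin{itemize}
\item A cluster in the interior consists of both interior points. It gives
$\Phi(\{a,b\})$.
\item Boundary clusters containing both interior points or neither, together
with the broken strips, give
\[ m\circ\Phi_2(a,b)+(-1)^{|a|+|b|}\Phi_2(a,b)\circ m=\delta\Phi_2(a,b). \]
\item Boundary clusters containing exactly one interior point give
\[ (-1)^{|a|}\Phi(a)\circ\Phi(b)+(-1)^{|b|+|a||b|}\Phi(b)\circ\Phi(a), \]
which is $-[\Phi(a),\Phi(b)]$ because $|a|=1$.
\end{itemize}
Broken cylinders contribute nothing, since $da=db=0$. The three contributions
therefore add up to zero.
\end{proof}

For comparison of signs, when $|b|=1$ the constant term of this identity reads
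\[ \Phi^0_1(\{a,b\})-\Phi^1_1(a)\Phi^0_1(b)+\Phi^1_1(b)\Phi^0_1(a)
+\mu^1\Phi^0_2(a,b)=0, \]
which is the normalization used in \cite{LP} to define equivariance.

\subsection{The map $\rho$ preserves brackets}

Let $\g\subset SH^1(M)$ be a Lie subalgebra. As in \cite{LP}, choose a basis of
$\g$ and a cocycle representing each basis element. We extend this choice
linearly, and use the same letter for an element of $\g$ and its cocycle.

\begin{definition}
A \emph{$\g$-invariant brane} is a brane $L$ together with a linear map
$c_L\colon\g\to CW^0(L,L)$ such that $\mu^1c_L(a)=\Phi^0_1(a)$ for all
$a\in\g$.
\end{definition}

If a representative is changed by $dh$, its primitives are changed by
$\Phi^0_1(h)$. In particular, for basis elements $a,b$ we fix $h\in SC^0(M)$
with $\{a,b\}=[a,b]+dh$, and put
\[ c_L(\{a,b\})=c_L([a,b])+\Phi^0_1(h) \]
for every invariant brane $L$.

Suppose that $K$ and $L$ are invariant. Let $c_a\in\cC^{-1}$ be the cochain
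whose only component is the constant term $(c_K(a),c_L(a))$, and set
\[ D_a=\Phi(a)-\delta c_a\in\cC^0. \]
This is a cocycle. By Lemma \ref{low}(a),
\begin{equation}\label{D}
D_a^0=0,\qquad D_a^1=\rho(a),
\end{equation}
with $\rho$ as in \eqref{rho}. By Lemma \ref{low}(d), $\rho(a)$ acts on
$HW^*(K,L)$.

Let $a,b$ be basis elements. Since $\delta$ is a derivation that kills $\Phi(a)$
and $D_b$,
\[ [D_a,D_b]=[\Phi(a),\Phi(b)]-\delta[\Phi(a),c_b]+\delta[D_b,c_a]. \]
By Proposition \ref{two}, the first term on the right is
\[ [\Phi(a),\Phi(b)]=D_{[a,b]}+\delta\bigl(c_{[a,b]}+\Phi(h)+\Phi_2(a,b)\bigr). \]
Together these give
\begin{equation}\label{key}
[D_a,D_b]-D_{[a,b]}=\delta T,\qquad
T=c_{[a,b]}+\Phi(h)-[\Phi(a),c_b]+[D_b,c_a]+\Phi_2(a,b).
\end{equation}

By Lemma \ref{low}(b), the two brackets in $T$ have constant terms
$\Phi^1_1(a)c_L(b)$ and $\rho(b)c_L(a)$ at $L$. Hence $T^0_L$ equals
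\begin{align*}
F_L(a,b)={}&c_L(\{a,b\})-\Phi^1_1(a)c_L(b)+\Phi^1_1(b)c_L(a)\\
&+\mu^2(c_L(a),c_L(b))-\mu^2(c_L(b),c_L(a))+\Phi^0_2(a,b),
\end{align*}
and similarly $T^0_K=F_K(a,b)$. The cochain $[D_a,D_b]-D_{[a,b]}$ has no
constant term, so \eqref{key} shows that $F_L(a,b)$ is closed. It is the cocycle
of \cite[Definition 3.10]{LP}.

\begin{definition}
A $\g$-invariant brane $(L,c_L)$ is \emph{$\g$-equivariant} if $F_L(a,b)$ is
exact for all basis elements $a,b$.
\end{definition}

\begin{theorem}\label{main}
Let $K$ and $L$ be $\g$-invariant branes. For basis elements $a,b$ of $\g$ and
$x\in HW^*(K,L)$,
\begin{equation}\label{curv}
[\rho(a),\rho(b)]x-\rho([a,b])x=\mu^2(F_L(a,b),x)-\mu^2(x,F_K(a,b)).
\end{equation}
In particular, if $K$ and $L$ are $\g$-equivariant, then
$\rho\colon\g\to\operatorname{End}_\K(HW^*(K,L))$ is a homomorphism of Lie
algebras.
\end{theorem}

\begin{proof}
Take the component of length one in \eqref{key}. By \eqref{D} and Lemma
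\ref{low}(c), its left side is $[\rho(a),\rho(b)]-\rho([a,b])$. By Lemma
\ref{low}(a), its right side is the right side of \eqref{curv} plus
$\mu^1T^1+T^1\mu^1$, and the latter vanishes on cohomology. If both branes are
equivariant, the right side of \eqref{curv} is zero, and the last assertion
follows by bilinearity.
\end{proof}

The right side of \eqref{curv} also vanishes when $(K,L)$ is equivariant as a
pair in the sense of \cite[Definition 3.12]{LP}, so that case is included.

\section{Action on branes in the cylinder}\label{sec:cyl}

From now on $\K$ is a field of characteristic zero, and
$M=T^*S^1=\R\times\R/\Z$, with coordinates $(r,\theta)$ and
$\omega=dr\wedge d\theta$. We use the telescope model of \cite{AS}, built from
the Hamiltonians $wH$ of weights $w=1,2,\dots$. Take $H=\eta(r)$, with $\eta$
positive and even, such that
\[ \eta''>0\ \text{ on }(-3,3),\qquad |\eta'|<\tfrac12\ \text{ on }[-2,2],
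\qquad \eta'=\sigma\ \text{ on }[3,\infty), \]
where $\sigma>1$ is irrational. Then $X_H=\eta'(r)\partial_\theta$. We single
out three annuli
\[ U_{-1}=\{r\leq-2\},\qquad U_0=\{|r|\leq1\},\qquad U_1=\{r\geq2\}. \]

\subsection{Vector fields and twists of the fibre}

Viterbo's isomorphism of BV algebras \cite{Ab}, together with the string
topology of the circle \cite{Men}, gives $SH^0(M)=\K[z^{\pm1}]$ and a basis
$(\xi_j)_{j\in\Z}$ of $SH^1(M)$ with
\[ [\xi_j,z^k]=kz^{j+k},\qquad [\xi_i,\xi_j]=(j-i)\xi_{i+j}. \]
Here $z^j$ and $\xi_j$ lie in the class of loops with winding number $j$. The
elements $\xi_1$, $2\xi_0$, $-\xi_{-1}$ form a standard basis of $\g=\fsl_2$.

Given $n\geq0$, put $p=\lfloor n/2\rfloor$ and $q=\lceil n/2\rceil$. Let $g(r)$
be a smooth nondecreasing function that takes the constant values
\[ g_{-1}=-p,\qquad g_0=0,\qquad g_1=q \]
near $U_{-1}$, $U_0$, $U_1$ respectively. Define
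\[ L=\{\theta=0\},\qquad L(n)=\{\theta=-g(r)\}. \]
For $n>0$, the Lagrangian $L(n)$ is the image of $L$ under the $n$-th power of
the Dehn twist $(r,\theta)\mapsto(r,\theta-(g(r)+p)/n)$. We grade it by scaling
$g$ to zero. The branes $L$ and $L(n)$ then agree near each $U_j$.

A chord of weight $w$ from $L$ to $L(n)$ is a solution of
\[ w\eta'(r)+g(r)=k\in\Z, \]
and $k$ is its homotopy class. All operations are additive on these classes. By
convexity there is at most one chord for each $w$ and $k$, and it is
nondegenerate of degree zero. Once a class contains a chord, increasing the
slope crosses no further Reeb chord in that class, so the continuation maps are
isomorphisms on it. Thus $HW^0(L,L(n))$ has a one-dimensional summand for each
$k\in\Z$, spanned by any chord of class $k$. The same reasoning applies to
orbits. In particular, for $j=-1,0,1$ we may represent $\xi_j$ by a generator of
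weight one near the circle $\{\eta'=j\}\subset U_j$.

The intersection $L\cap L(n)$ has one component $\{g=k\}$ for each integer
$-p\leq k\leq q$. The generators in these $n+1$ classes are the
\emph{intersection generators}. We denote their span by
$V(n)\subset HW^0(L,L(n))$.

The unital ring map $\Phi^0_1\colon SH^0(M)\to HW^0(L,L)$ sends $z^k$ to an
invertible, hence nonzero, element of class $k$. It therefore identifies
$HW^0(L,L)$ with $\K[z^{\pm1}]$. If $v_0$ spans the summand of class zero in
$HW^0(L,L(n))$, then $v_k=\mu^2(v_0,z^k)$ spans the summand of class $k$.

Both $CW^1(L,L)$ and $CW^1(L(n),L(n))$ vanish, so $\Phi(\xi_j)$ has no constant
term. By Lemma \ref{low}(d), $\Phi^1_1(\xi_j)$ is a derivation on cohomology.
The constant term of Proposition \ref{two}, with $a=\xi_j$ and $b=z^k$, gives
\begin{equation}\label{fibre}
\Phi^1_1(\xi_j)z^k=kz^{j+k}\quad\text{in }HW^0(L,L).
\end{equation}

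\subsection{The representations $V(n)$}

On $HW^0(L,L(n))$ the operators $\Phi^1_1(\xi_j)$ depend on the perturbation
data, which we must therefore specify. On each domain we use the same data
whether its boundary components are labelled by $L$ or by $L(n)$.

We shall only evaluate $\mu^2$ and $\Phi^1_1$ on two generators of weight one,
so that the output has weight two. The one-form $\gamma$ on the domain $S$ that
enters Floer's equation is then closed, and it restricts to zero on $\partial S$.
For these operations and their boundary strata, we support all Hamiltonian
perturbations away from the four circles $|r|=1,2$. Near those circles the
equation is
\[ (du-X_H\otimes\gamma)^{0,1}=0. \]
Generic data of this kind are regular for all labellings at once, because the
generators involved avoid the circles and the almost complex structure $J$ may
still be varied near them.

The following lemma is a variant of the integrated maximum principle
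\cite[Lemma 7.2]{AS}; compare also the local energy inequality in \cite{HS}.

\begin{lemma}\label{confine}
Let $u\colon S\to M$ be a solution for one of these operations, with boundary on
$L$ and $L(n)$. If all its asymptotics lie in the interior of $U_j$, then
$u(S)\subset U_j$.
\end{lemma}

\begin{proof}
Suppose that $u$ passes below the lower boundary circle of $U_j$; the upper
circle is treated symmetrically. Choose $r_0$ just below that circle, a regular
value of both $r\circ u$ and its restriction to $\partial S$. Then
$\Sigma=\{r\circ u\leq r_0\}$ is a compact surface with corners. Its boundary
consists of the nonempty level curve $\Gamma=\{r\circ u=r_0\}$ and some arcs in
$\partial S$. Consider the closed one-form
\[ \beta=u^*d\theta-\eta'(r_0)\gamma. \]
Each Lagrangian is contractible and meets $\{r=r_0\}$ in one point. So $u$ maps
each of the arcs to a contractible loop, and $\beta$ integrates to zero over it.
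Stokes' theorem now gives $\int_\Gamma\beta=0$.

Let $e$ be a positive tangent vector to $\Gamma$. Then $ie$ points into $\Sigma$,
so $d(r\circ u)(ie)<0$. Since $(du-X_H\otimes\gamma)(e)=\beta(e)\partial_\theta$,
Floer's equation gives
\[ d(r\circ u)(ie)=\beta(e)\,dr(J\partial_\theta)
=-\beta(e)\,\omega(\partial_\theta,J\partial_\theta). \]
Hence $\beta(e)>0$ everywhere on $\Gamma$, which is a contradiction.
\end{proof}

\begin{proposition}\label{formula}
For $j=-1,0,1$ and all $k\in\Z$,
\[ \Phi^1_1(\xi_j)v_k=(k-g_j)\,v_{k+j}. \]
\end{proposition}

\begin{proof}
Let $x$ and $y$ be the chords from $L$ to $L$ of weights one and two on the
circle $\{\eta'=j\}\subset U_j$. Scale them so that they represent $z^j$ and
$z^{2j}$. Since $y$ is the only chord of its weight and class, \eqref{fibre}
gives the chain-level identities
\[ \mu^2(x,x)=y,\qquad \Phi^1_1(\xi_j)x=jy. \]
Let $x'$ and $y'$ be the same generators, regarded as chords from $L$ to $L(n)$.
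Their classes are $j+g_j$ and $2j+g_j$. By Lemma \ref{confine}, the solutions
computing $\mu^2(x',x)$ and $\Phi^1_1(\xi_j)x'$ stay in $U_j$, and so do those
computing $\mu^2(x,x)$ and $\Phi^1_1(\xi_j)x$. The branes and the data agree
there, so the oriented moduli spaces coincide. Hence
\[ \Phi^1_1(\xi_j)x'=jy'=j\,\mu^2(x',x). \]
As $x'$ represents a nonzero multiple of $v_{j+g_j}$, this is the assertion for
$k=j+g_j$. For general $k$, multiply by $z^{k-j-g_j}$ and apply the Leibniz rule
and \eqref{fibre}.
\end{proof}

Let $\varepsilon=(q-p)/2$, which is $0$ for even $n$ and $\frac12$ for odd $n$.
We choose the primitives
\[ c_L=0,\qquad c_{L(n)}(\xi_{\pm1})=0,\qquad
c_{L(n)}(\xi_0)=\varepsilon\cdot1_{L(n)}, \]
where $1_{L(n)}$ is a cocycle representing the unit.

\begin{theorem}\label{sl2}
With these choices, $\rho$ is a representation of $\fsl_2$ on $HW^0(L,L(n))$.
The subspace $V(n)$ is an irreducible subrepresentation, isomorphic to
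$\operatorname{Sym}^n\K^2$.
\end{theorem}

\begin{proof}
Proposition \ref{formula} gives
\[ \rho(\xi_1)v_k=(k-q)v_{k+1},\qquad \rho(\xi_0)v_k=(k-\varepsilon)v_k,\qquad
\rho(\xi_{-1})v_k=(k+p)v_{k-1}. \]
Thus $[\rho(\xi_0),\rho(\xi_{\pm1})]=\pm\rho(\xi_{\pm1})$, and
\[ [\rho(\xi_{-1}),\rho(\xi_1)]v_k=(2k+p-q)v_k=2\rho(\xi_0)v_k. \]
The raising coefficient vanishes exactly at $k=q$, and the lowering coefficient
exactly at $k=-p$. So $V(n)$ is invariant, and it is generated by any one of
$v_{-p},\dots,v_q$. These vectors have distinct weights, so every nonzero
submodule of $V(n)$ contains one of them. Hence $V(n)$ is irreducible, with
highest weight $2(q-\varepsilon)=n$.
\end{proof}

\begin{remark}\label{parity}
For odd $n$, no choice of perturbation data allows all primitives to be zero
while $\xi_0$ is represented by an integral cocycle, as it is in
\cite[Section 6]{LP}. Indeed, $\Phi^1_1(\xi_0)$ is then defined by integer
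counts and preserves each homotopy class, so its eigenvalues are integers. On
$\operatorname{Sym}^n\K^2$, however, $\xi_0$ has the eigenvalue $n/2$. The
correction affects only $\xi_0$. For every $n$, the three operators
$\Phi^1_1(\xi_j)$ preserve $V(n)$, and the two operators $\Phi^1_1(\xi_{\pm1})$
generate the irreducible action.
\end{remark}

\end{document}
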